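# Mordellic Picard modular varieties of small level in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Ramakrishnan proved that certain Picard modular surfaces, of level divisible by the different of the imaginary quadratic field, have finitely many points over every finitely generated field. We prove this in every dimension, for every integral hermitian lattice, at levels independent of the dimension and of the size of the discriminant. For odd discriminant −D and unimodular lattices, full level N ≥ 3 gives a Mordellic variety if and only if (D,N) ≠ (3,3). At these levels the toroidal compactification has an étale cover that immerses in an abelian variety. We deduce a Manin-type uniformity theorem in all dimensions.

## 1. Introduction

Let $M$ be an imaginary quadratic field of discriminant $-D$, with ring of integers $\mathcal O$. Put $\delta=i\sqrt D$ and $e(x)=\exp(2\pi ix)$. Let $(V,h)$ be a hermitian space over $M$ of signature $(n,1)$, where $n\ge2$ and $h$ is linear in the first variable. Let $\mathbb B$ be the ball of negative lines in the complex vector space $V_{\mathbb R}=V\otimes_{\mathbb Q}\mathbb R$.

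For a neat arithmetic group $\Gamma\subset U(V)$, put $Y_\Gamma=\Gamma\backslash\mathbb B$. Let $Y_\Gamma^*$ and $X_\Gamma$ be its Baily–Borel and toroidal compactifications. A complex variety is *Mordellic* if each of its models over a finitely generated field $k\subset\mathbb C$ has finitely many $k$-points.

An $\mathcal O$-lattice $L\subset V$ is *integral* if it is contained in $L^\vee=\{x:h(x,L)\subset\mathcal O\}$. For such a lattice put
$$\Gamma_L(N)=\ker\big(U(L)\to\operatorname{Aut}(L^\vee/NL)\big).$$
If $L$ is unimodular, this is the usual principal congruence subgroup $\Gamma(N)$. It is neat for $N\ge3$.

### Previous results

* For $n=2$, the main theorem of Dimitrov–Ramakrishnan [DR1, Theorem 0.3] states that $Y^*_\Gamma$ is Mordellic, and $X_\Gamma$ minimal of general type, at explicit levels. All these levels are divisible by a certain ideal $\mathfrak D\subset\delta\mathcal O$. Part (i) gives one group for each $D$. Part (ii) treats $\Gamma(N)\cap\Gamma_1(\mathfrak D)$ for odd primes $N$ inert in $M$, with $(D,N)\ne(4,3)$.
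* For general $n$, they prove finiteness over number fields for "sufficiently small" $\Gamma$, with no explicit level [DR1, Theorem 0.2].
* Eyssidieux [E] showed that the Albanese map of an étale cover generates jets on the interior, again for a sufficiently small lattice. See [LP] for compact quotients.
* Memariansorkhabi proved that subvarieties meeting $Y_\Gamma$ are of general type when the cusps have depth greater than $4\pi$ [M1]. He also proved sparsity results for rational points [M2]. The canonical bundle of $X_\Gamma$ is always ample for $n\ge4$, but rational curves meeting $Y_\Gamma$ occur in every dimension [MY].
* A Manin-type theorem for abelian threefolds of Picard type and inert primes is proved in [DR2].

I know of no earlier explicit level at which Mordellicity is proved for $n\ge3$. According to [S], Alpöge announced a proof of the Bombieri–Lang conjecture over number fields on 7 December 2026. I have not seen that proof and do not use it. Combined with [M1], it would give finiteness over number fields at depth greater than $4\pi$. It would not give the statements about the Albanese map below.

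### New results

**Theorem A.** *Let $n\ge2$ and let $L$ be any integral lattice. Assume that either*

* *$D$ is odd, $N\ge3$ and $(D,N)\neq(3,3)$; or*
* *$D$ is even, $4\mid N$ and $N\ge8$.*

*Put $\Gamma=\Gamma_L(N)$. Then $Y_\Gamma^*$ is Mordellic, the canonical bundle of $X_\Gamma$ is ample, and $X_\Gamma$ has a finite étale cover whose Albanese map is an immersion.*

*If $(D,N)=(3,3)$ and $L$ is unimodular, then $Y^*_\Gamma$ is not Mordellic.*

In fact only the cusps of $\Gamma$ matter. For a nonzero isotropic $v\in V$ and $t\in\mathbb Q$, define the transvection
$$T_{v,t}(x)=x+t\delta\,h(x,v)\,v .$$
Let $t_v$ be the least $t>0$ with $T_{v,t}\in\Gamma$, and let $\mathfrak a_v$ be the fractional ideal $h(L^\vee,v)$. The *width* of $\Gamma$ at $v$, relative to $L$, is $t_v\,\mathbf N\mathfrak a_v$. It depends only on the line $Mv$.

**Theorem B.** *Let $N\ge3$, with $N$ even if $D$ is even, and $(D,N)\ne(3,3)$. Let $\Gamma$ be a neat arithmetic group, not necessarily congruence, all of whose widths relative to some integral lattice lie in $N\mathbb Z$. Then $\Gamma$ has a subgroup $\Gamma'$ of finite index such that $X'=X_{\Gamma'}$ is étale over $X_\Gamma$ and the following hold. Write $Y'=Y_{\Gamma'}$, and let $\mathrm{alb}$ be the Albanese map of $X'$.*

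1. *The map $\mathrm{alb}$ is finite, and is an immersion on $Y'$. If all widths equal $N$, it is an immersion on $X'$.*
2. *If an irreducible closed subvariety $Z\subset X'$ meets $Y'$, then $\mathrm{alb}(Z)$ has finite stabilizer.*
3. *There is a constant $C$ such that, for every subgroup $\Lambda\subset\operatorname{Alb}(X')(\mathbb C)$ of finite rank $r$, at most $C^{r+1}$ points of $Y'$ map into $\Lambda$.*
4. *The variety $Y_\Gamma^*$ is Mordellic.*
5. *Every subvariety of $X_\Gamma$ meeting $Y_\Gamma$ is of general type. Every nonconstant entire curve in $X_\Gamma$ lies in the boundary. The canonical bundle of $X_\Gamma$ is ample.*

An abelian variety *of Picard type* over $k\supset M$ is a principally polarized abelian variety of dimension $n+1$ with an $\mathcal O$-action over $k$ of signature $(n,1)$, such that the Rosati involution induces conjugation on $\mathcal O$. A *full flag* in $A[\ell^r]$ is a chain of free $\mathcal O/\ell^r$-direct summands of ranks $1,\dots,n$.

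**Corollary C.** *Let $D$ be odd and $n\geq2$. Let $k\supset M$ be a number field and $S$ a finite set of places of $k$.*

1. *Let $N\ge3$ and $(D,N)\neq(3,3)$. The abelian varieties $A/k$ of Picard type with $A[N]$ unramified outside $S$ form finitely many $\bar k$-isomorphism classes.*
2. *For every prime $\ell$ there is an $r$ with the following property. If $A/k$ is of Picard type, semistable outside $S$ and not CM, then $A[\ell^r]$ has no $k$-rational full flag.*

Part 1 does not assume good reduction outside $S$. Part 2 was known for $n=2$, $\ell$ inert and $D\ne3$ [DR2, Theorem A].

Section 7 recovers all of part (ii) of [DR1, Theorem 0.3], and the groups $\Gamma(\mathfrak D^2)$ of part (i). The other groups of part (i) are not covered here. For one of them, with $D=15$, we show that the assertion in [DR1] fails.

**Method.** Applying Faltings' theorem through the Albanese map follows [Mo], [Y] and [DR1]. The construction of one-forms on the ball from derivatives of theta functions goes back to Shimura [Sh]. We add three observations. Lefschetz's embedding theorem makes the forms of level $N\ge3$ generate the cotangent bundle. These forms are fixed by the transvections of $\Gamma$, so they live on a cover that is étale even along the boundary. Finally, they vanish to different orders along the boundary, which excludes translates of abelian subvarieties.

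## 2. Coordinates at a cusp

A neat arithmetic group lies in $SU(V)$, because its determinants are units of $\mathcal O$.

Let $v\ne0$ be isotropic. Since $L=L^{\vee\vee}$, we have
$$L\cap Mv=\bar{\mathfrak a}_v^{-1}v.\tag{1}$$
Choose an isotropic $v'\in V$ with $h(v',v)=1$. The space $V_0=\{v,v'\}^\perp$ is positive definite. Each $z\in\mathbb B$ has a unique generator
$$\tilde z=v'+w+\delta\tau v,\qquad w\in V_{0,\mathbb R},\quad 2\sqrt D\operatorname{Im}\tau>h(w,w).\tag{2}$$
The transvection $T_{v,t}$ acts by $(\tau,w)\mapsto(\tau+t,w)$. Put $q=e(\tau/t_v)$.

We use the standard description of $X_\Gamma$ [AMRT]. It is smooth and projective, and its boundary is a disjoint union of abelian varieties. Near any boundary point, for a suitable $v$, the functions $(q,w)$ are local coordinates and the boundary is $q=0$. In particular:

> If a subgroup $\Gamma'\subset\Gamma$ of finite index contains all transvections of $\Gamma$, then $X_{\Gamma'}\to X_\Gamma$ is étale.

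## 3. Theta one-forms

### 3.1 Theta functions

In this subsection $(V,\langle\,,\rangle)$ is any rational symplectic space. Let $J$ be a complex structure on $V_{\mathbb R}$ for which $H(u,u')=\langle Ju,u'\rangle+i\langle u,u'\rangle$ is a positive definite hermitian form.

Choose a symplectic $\mathbb Q$-basis $\mathcal B=(a_1,\dots,a_g,b_1,\dots,b_g)$, with $\langle a_j,b_j\rangle=1$. Let $P\cong\mathbb Q^g$ be the span of the $a_j$, and $Q$ the span of the $b_j$. The $b_j$ form a complex basis of $(V_{\mathbb R},J)$. In this basis $u=\sum(x_ja_j+y_jb_j)$ has coordinates $\zeta=\Omega x+y$, where $\Omega$ lies in the Siegel upper half-space.

Let $\mathcal S$ be the space of functions $\phi:P\to\mathbb C$ that are supported on a lattice and periodic under a lattice. For $\phi\in\mathcal S$ put
$$\theta_\phi(u)=e(\tfrac12x\cdot\zeta)\sum_{m\in P}\phi(m)\,e(\tfrac12m\cdot\Omega m+m\cdot\zeta).$$
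The map $\phi\mapsto\theta_\phi$ is injective, by uniqueness of Fourier coefficients.

For $\lambda=r+s$ with $r\in P$ and $s\in Q$, define an operator on all functions on $P$ by
$$(U_\lambda\phi)(m)=e(\langle m-\tfrac r2,s\rangle)\,\phi(m-r).\tag{3}$$
Direct substitution gives $U_\lambda U_\mu=e(\frac12\langle\mu,\lambda\rangle)U_{\lambda+\mu}$ and
$$\theta_{U_\lambda\phi}(u)=e(\tfrac12\langle\lambda,u\rangle)\,\theta_\phi(u+\lambda).\tag{4}$$
We also write $U_\lambda$ for the operator on functions of $u$ given by the right side of (4). It does not depend on $\mathcal B$.

Let $H_Q$ be the complex bilinear extension of $H|_Q$. We have $H(u,u)=\zeta\cdot(\operatorname{Im}\Omega)^{-1}\bar\zeta$ and $H_Q(u,u)=\zeta\cdot(\operatorname{Im}\Omega)^{-1}\zeta$. Hence
$$f_\phi(u):=e^{\frac\pi2H(u,u)}\theta_\phi(u)=e^{\frac\pi2H_Q(u,u)}\sum_m\phi(m)\,e(\tfrac12m\cdot\Omega m+m\cdot\zeta)\tag{5}$$
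is holomorphic.

Let $L\subset V$ be a lattice with $\langle L,L\rangle\subset\mathbb Z$. A *semicharacter* will mean a map $\chi$ from $L$ to the roots of unity with
$$\chi(\lambda+\mu)=(-1)^{\langle\lambda,\mu\rangle}\chi(\lambda)\chi(\mu).$$
Then $\lambda\mapsto\chi(\lambda)^{-1}U_\lambda$ is an action of $L$ on functions on $P$. Let $\mathcal S(L,\chi)$ be its space of invariants. Taking $\lambda$ in $L\cap Q$ and in $L\cap P$ shows that $\mathcal S(L,\chi)\subset\mathcal S$.

**Lemma 1.** *The space $\mathcal S(L,\chi)$ is finite-dimensional. If $\langle L,L\rangle\subset N\mathbb Z$ with $N\ge3$, then every holomorphic $1$-jet at every point of $V_{\mathbb R}$ is the jet of some $f_\phi$ with $\phi\in\mathcal S(L,\chi)$.*

*Proof.* By (4), invariance of $\phi$ is equivalent to
$$f_\phi(u+\lambda)=\chi(\lambda)\,e^{\pi H(u,\lambda)+\frac\pi2H(\lambda,\lambda)}f_\phi(u)\qquad(\lambda\in L).$$
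The entire solutions of this equation are the sections of the Appell–Humbert line bundle $\mathcal L(H,\chi)$ on $(V_{\mathbb R},J)/L$.

If $f$ is any entire solution, then $e^{-\frac\pi2H_Q(u,u)}f$ is periodic under a lattice in $Q$. So $f$ has an expansion (5), whose coefficient function $\phi$ is invariant. Therefore $\mathcal S(L,\chi)\cong H^0(\mathcal L(H,\chi))$.

Since $\operatorname{Pic}^0$ is divisible, $\mathcal L(H,\chi)$ is the $N$-th power of an ample bundle. It is very ample by Lefschetz's theorem [BL, Theorem 4.5.1], so its sections generate $1$-jets. ∎

### 3.2 Theta functions on the ball

Return to the hermitian space $V$. Fix $N\ge3$, and put $g=n+1$ and
$$\langle u,u'\rangle=N\operatorname{Tr}_{M/\mathbb Q}\big(h(u,u')/\delta\big)=c\,\big(h(u,u')-h(u',u)\big),\qquad c=N/\delta .$$
On an integral lattice this form takes values in $N\mathbb Z$.

For $z\in\mathbb B$, let $J_z$ be $i$ on $z^\perp$ and $-i$ on $z$. It satisfies the positivity condition of §3.1. If $\tilde z$ generates $z$, the map
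$$p_{\tilde z}:V_{\mathbb R}\to (V_{\mathbb R}/z)\oplus\mathbb C,\qquad u\mapsto\big(u\bmod z,\ h(\tilde z,u)\big)$$
is a $J_z$-linear isomorphism. It depends holomorphically on $\tilde z$.

Fix a complex volume form $\operatorname{vol}$ on $V_{\mathbb R}$, and give $V_{\mathbb R}/z$ the volume form $\operatorname{vol}(\,\cdot\,,\dots,\,\cdot\,,\tilde z)$. Put
$$\Delta_{\mathcal B}(\tilde z)=\det(p_{\tilde z}b_1,\dots,p_{\tilde z}b_g).$$
This is a nowhere vanishing holomorphic function on the cone of negative vectors, homogeneous of degree $2$. The cone is isomorphic to $\mathbb B\times\mathbb C^\times$, so $\Delta_{\mathcal B}$ has a holomorphic square root, homogeneous of degree $1$. Define
$$\vartheta_\phi(\tilde z,u)=\Delta_{\mathcal B}(\tilde z)^{-1/2}\,\theta_\phi(u),$$
where $\theta_\phi$ is formed with $J_z$. Let $\Theta=\{\vartheta_\phi:\phi\in\mathcal S\}$. For $\gamma\in SU(V)$ put $(\gamma^*\vartheta)(\tilde z,u)=\vartheta(\gamma\tilde z,\gamma u)$.

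**Lemma 2.** *The space $\Theta$ does not depend on $\mathcal B$. If $\Gamma\subset SU(V)$ is arithmetic, each element of $\Theta$ is fixed by a subgroup of finite index in $\Gamma$.*

*Proof.* Let $\vartheta_{\mathcal B}$ correspond to the characteristic function of $\mathbb Z^g$. By (3), the functions $U_\lambda\vartheta_{\mathcal B}$ with $\lambda\in V$ span $\Theta$.

Consider a symplectic change of basis $a'=\mathsf Aa+\mathsf Bb$, $b'=\mathsf Ca+\mathsf Db$, and put $j=\mathsf C\Omega+\mathsf D$. Then
$$\Omega'=(\mathsf A\Omega+\mathsf B)j^{-1},\qquad \zeta'={}^tj^{-1}\zeta,\qquad \Delta_{\mathcal B'}=\det(j)\,\Delta_{\mathcal B},\qquad x'\cdot\zeta'=x\cdot\zeta-\zeta\cdot j^{-1}\mathsf C\zeta .$$
Suppose the matrix lies in the theta group $\Gamma_{1,2}\subset Sp_{2g}(\mathbb Z)$. Riemann's theta function then satisfies [Mu, Ch. II, §5]
$$\theta(\zeta',\Omega')=\epsilon\det(j)^{1/2}\,e(\tfrac12\zeta\cdot j^{-1}\mathsf C\zeta)\,\theta(\zeta,\Omega),\qquad\epsilon^8=1 .$$
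Hence $\vartheta_{\mathcal B'}$ equals $\vartheta_{\mathcal B}$ times an eighth root of unity, and $\Theta$ is unchanged.

Suppose instead that $\mathsf C=0$. The change of basis then acts on $\phi$ by a rational linear substitution, a constant factor, and multiplication by $e(\text{a rational quadratic form})$. These operations preserve $\mathcal S$. The two kinds of matrices generate $Sp_{2g}(\mathbb Q)$, which proves the first assertion.

For $\gamma\in SU(V)$ we have $\gamma^*\vartheta_{\mathcal B}=\pm\vartheta_{\gamma^{-1}\mathcal B}$. So a subgroup of finite index in $\Gamma$ acts on $\vartheta_{\mathcal B}$ by a character of order dividing $8$. Moreover $\gamma^*U_\lambda=U_{\gamma^{-1}\lambda}\gamma^*$, and $U_{\lambda+\mu}\vartheta_{\mathcal B}=U_\lambda\vartheta_{\mathcal B}$ for all $\mu$ in a lattice depending on $\lambda$. Thus the stabilizer of each $U_\lambda\vartheta_{\mathcal B}$ has finite index. ∎

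Identify $T_z\mathbb B$ with $\operatorname{Hom}(z,z^\perp)$. For $\vartheta\in\Theta$ and $\xi\in T_z\mathbb B$ define
$$\omega_\vartheta(\xi)=\frac{d}{ds}\Big|_{s=0}\vartheta\big(\tilde z,s\,\xi(\tilde z)\big).$$
By (5), $\theta_\phi$ and $f_\phi$ have the same differential at $0$, which is therefore complex linear on $z^\perp$. Also $\vartheta$ is homogeneous of degree $-1$ in $\tilde z$. So $\omega_\vartheta$ is a well-defined $(1,0)$-form on $\mathbb B$. It satisfies $\gamma^*\omega_\vartheta=\omega_{\gamma^*\vartheta}$.

For an integral lattice $L$ with a semicharacter $\chi$, put
$$W(L,\chi)=\{\omega_\vartheta:\ \vartheta\in\Theta,\ U_\lambda\vartheta=\chi(\lambda)\vartheta\text{ for all }\lambda\in L\}.$$
By Lemma 2, this is the image of $\mathcal S(L,\chi)$ for every choice of $\mathcal B$. Lemma 1, applied at $u=0$, gives the following.

**Lemma 3.** *The finite-dimensional space $W(L,\chi)$ spans the cotangent space at every point of $\mathbb B$.* ∎

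### 3.3 Expansion at a cusp

Use the coordinates (2). Take for $\mathcal B$ a symplectic basis of $V_0$ together with dual bases of $Mv'$ and $Mv$. Thus $P=Mv'\oplus P_0$ and $Q=Mv\oplus Q_0$.

For $\alpha\in M$, the *slice* of $\phi$ at $\alpha$ is the function $\phi_\alpha(m_0)=\phi(\alpha v'+m_0)$ on $P_0$. Let $f_\alpha$ be the holomorphic function (5) on $(V_{0,\mathbb R},i)$ attached to $\phi_\alpha$.

**Lemma 4.** *Up to a nonzero constant factor independent of $\phi$, we have $\omega_{\vartheta_\phi}=dF_\phi$, where*
$$F_\phi(\tau,w)=(df_0)_0(w)-\sum_{\alpha\ne0}\alpha^{-1}f_\alpha(-\alpha w)\,e(N|\alpha|^2\tau).\tag{6}$$
*Here $(df_0)_0$ is the differential of $f_0$ at the origin. In particular $\omega_{\vartheta_\phi}$ is holomorphic.*

*Proof.* For $u=rv'+u_0+sv$ with $r,s\in\mathbb C$, the map $p_{\tilde z}$ has coordinates
$$\zeta_0=u_0-rw,\qquad\zeta_1=s-\delta\tau r,\qquad\zeta_2=\bar s+h(w,u_0)+\delta\tau\bar r .$$
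It sends $sv$ to $(0,s,\bar s)$, and $b\in Q_0$ to $(b,0,h(w,b))$. Hence $\Delta_{\mathcal B}(\tilde z)$ is independent of $(\tau,w)$.

The form $h$ is real and symmetric on $Q_0$. Let $\sigma$ be its complex bilinear extension to $V_{0,\mathbb R}$, so that $\sigma(w,b)=h(w,b)$ for $b\in Q_0$.

For $m\in P$, the function $\eta_m=m\cdot\zeta$ is the unique $J_z$-linear form that equals $\langle m,\cdot\rangle$ on $Q$. Also $m\cdot\Omega m=\eta_m(m)$. The analogous form for $V_0$ is
$$\eta^0_{m_0}(w)=c\big(\sigma(m_0,w)-h(w,m_0)\big),$$
and (5) reads
$$f_\alpha(w)=\sum_{m_0}\phi_\alpha(m_0)\,e\big(\tfrac12\eta^0_{m_0}(m_0)+\eta^0_{m_0}(w)+\tfrac c2\sigma(w,w)\big).$$

Let $m=\alpha v'+m_0$. Evaluating on $Mv$ and on $Q_0$ shows that
$$\eta_m=\eta^0_{m_0}(\zeta_0)+c\big(\alpha\zeta_2-\bar\alpha\zeta_1-\alpha\,\sigma(w,\zeta_0)\big).$$
Consequently
$$\tfrac12\eta_m(m)=\tfrac12\eta^0_{m_0}(m_0)-\alpha\,\eta^0_{m_0}(w)+\tfrac c2\alpha^2\sigma(w,w)+N|\alpha|^2\tau.\tag{7}$$
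For the tangent vector $\xi=(d\tau,dw)$, the vector $\xi(\tilde z)\in z^\perp$ has coordinates $(\zeta_0,\zeta_1,\zeta_2)=(dw,\delta\,d\tau,0)$. So
$$\eta_m(\xi(\tilde z))=\eta^0_{m_0}(dw)-c\alpha\,\sigma(w,dw)-N\bar\alpha\,d\tau.\tag{8}$$

By definition,
$$\omega_{\vartheta_\phi}(\xi)=2\pi i\,\Delta_{\mathcal B}^{-1/2}\sum_m\phi(m)\,e(\tfrac12\eta_m(m))\,\eta_m(\xi(\tilde z)).$$
The differential of (7) is $-\alpha$ times (8). Hence the terms with $\alpha\neq0$ give the sum in (6), and those with $\alpha=0$ give the linear term. All the series converge locally uniformly, because $\operatorname{Im}\Omega>0$ and $\phi$ is bounded and supported on a lattice. ∎

Define
$$\Sigma_v=\{\alpha\in M:\ e(\langle\alpha v',\lambda\rangle)=\chi(\lambda)\text{ for all }\lambda\in L\cap Mv\}.$$

**Lemma 5.** *If $\phi\in\mathcal S(L,\chi)$, then $f_\alpha=0$ for $\alpha\notin\Sigma_v$.*

*Conversely, fix $\alpha\in\Sigma_v$ and a holomorphic $1$-jet at a point of $V_{0,\mathbb R}$. There is $\phi\in\mathcal S(L,\chi)$ such that $f_\alpha$ has this jet and $f_{\alpha'}=0$ for all $\alpha'\notin\alpha+\mathfrak a_v$.*

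*Proof.* By (3), $U_\lambda$ moves the slice at $\alpha$ to the slice at $\alpha+h(\lambda,v)$. If $\lambda\in v^\perp$ has projection $\lambda_0$ to $V_0$, then $U_\lambda$ acts on the slice at $\alpha$ as $e(\langle\alpha v',\lambda\rangle)U_{\lambda_0}$. Taking $\lambda\in L\cap Mv$ gives the first assertion.

Let $L_0\subset V_0$ be the projection of $L\cap v^\perp$. It is a lattice with $\langle L_0,L_0\rangle\subset N\mathbb Z$. For $\alpha\in\Sigma_v$, the formula
$$\chi_\alpha(\lambda_0)=\chi(\lambda)\,e(-\langle\alpha v',\lambda\rangle)$$
gives a well-defined semicharacter of $L_0$. By Lemma 1, some $\psi\in\mathcal S(L_0,\chi_\alpha)$ produces the required jet.

Regard $\psi$ as a function on $P$ supported on the slice at $\alpha$. It is invariant under $L\cap v^\perp$. Put
$$\phi=\sum_{\lambda\in L/(L\cap v^\perp)}\chi(\lambda)^{-1}U_\lambda\psi .$$
The summands are supported on distinct slices, indexed by $\alpha+h(L,v)\subset\alpha+\mathfrak a_v$. The sum is $L$-invariant, and $\phi_\alpha=\psi$. ∎

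## 4. One-forms on an étale cover

For use in §7 we work under a slightly more general hypothesis than that of Theorem B. When $D$ is even, let $\mathfrak p$ be the prime above $2$.

**Hypothesis (H).** The group $\Gamma$ is neat and arithmetic, $L$ is integral, $N\ge3$, and $(D,N)\ne(3,3),(4,3)$. There is a semicharacter $\chi:L\to\{\pm1\}$ such that, for each isotropic $v\neq0$ and $I=L\cap Mv$, one of the following holds.

* (i) $\chi|_I=1$, and the width at $v$ lies in $N\mathbb Z$.
* (ii) $D$ is even, $N$ is odd, $\ker(\chi|_I)=\mathfrak pI$, and the width at $v$ lies in $2N\mathbb Z$.

Under the assumptions of Theorem B, (H) holds with case (i) at every cusp. Take $\chi(\lambda)=(-1)^{Nh(\lambda,\lambda)}$. This is a semicharacter if $N$ is even. It is also one if $D$ is odd, because then $\operatorname{Tr}(y)\equiv\operatorname{Tr}(y/\delta)\pmod 2$ for all $y\in\mathcal O$.

**Proposition 6.** *Assume (H). There is a subgroup $\Gamma'\subset\Gamma$ of finite index, with $X'=X_{\Gamma'}$ étale over $X_\Gamma$, having the following properties.*

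*(a) The global holomorphic one-forms on $X'$ span the cotangent space at each point of $Y'=Y_{\Gamma'}$.*

*(b) For each boundary point $x\in X'$ there are integers $0<\nu<\nu'$ and global one-forms which near $x$ are*
$$d(q^\nu\varphi),\quad d(q^{\nu'}\varphi_1),\ \dots,\ d(q^{\nu'}\varphi_n).$$
*Here $\varphi$ and the $\varphi_j$ are holomorphic, and $\varphi(x)\ne0$. The last $n$ forms are a basis of the cotangent space at every point of $Y'$ near $x$.*

*(c) At a cusp of type (i), we may take $\nu$ to be the width divided by $N$. Moreover, the global one-forms span the cotangent space of the boundary divisor at $x$.*

*Proof.* **Step 1: integral exponents.** The inverse different of $M$ is $\delta^{-1}\mathcal O$. So (1) gives
$$N\Sigma_v=\mathfrak a_v\ \text{ in case (i)},\qquad N\Sigma_v=\mathfrak p^{-1}\mathfrak a_v\setminus\mathfrak a_v\ \text{ in case (ii)}.$$
In both cases the condition on the width shows that $\nu(\alpha):=N|\alpha|^2t_v$ is an integer for all $\alpha\in\Sigma_v$.

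Since $e(N|\alpha|^2\tau)=q^{\nu(\alpha)}$, the function (6) is a power series in $q$ for every $\phi\in\mathcal S(L,\chi)$. Hence each form in $W(L,\chi)$ is fixed by all transvections of $\Gamma$, and extends holomorphically across $q=0$ at every cusp.

**Step 2: twisting by ideals.** Let $\mathfrak d\subset\mathcal O$ be an ideal prime to $2$. Replace $(L,h,\chi)$ by
$$(\mathfrak dL,\ h/\mathbf N\mathfrak d,\ \chi|_{\mathfrak dL}).$$
The ball and the unitary group are unchanged. The new lattice is integral, with dual $\mathfrak dL^\vee$. The ideal $\mathfrak a_v$ becomes $\mathfrak d\mathfrak a_v/\mathbf N\mathfrak d$, and $t_v$ becomes $t_v\mathbf N\mathfrak d$. So the widths are unchanged. As $\mathbf N\mathfrak d$ is odd, (H) still holds, with the same type at each cusp.

Let $\mathfrak d$ run through representatives of the class group. Let $\Gamma'\subset\Gamma$ be the subgroup fixing every form in the resulting spaces $W$. It has finite index by Lemma 2, and contains all transvections of $\Gamma$ by Step 1. So $X'\to X_\Gamma$ is étale, and all these forms are holomorphic on $X'$. Lemma 3 gives (a).

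**Step 3: two short vectors.** Fix a boundary point $x=(0,w_0)$. By choosing the twist and rescaling $v$, we may assume that $\mathfrak a_v=\mathcal O$ in case (i) and $\mathfrak a_v=\mathfrak p$ in case (ii). Then $N\Sigma_v$ is $\mathcal O$ or $\mathcal O\setminus\mathfrak p$ respectively.

Call $y\in\mathcal O$ *reduced* if it is the unique element of least absolute value in $y+N\mathcal O$. The element $1\in N\Sigma_v$ is reduced, since $1<N/2$. There is also a reduced $y'\in N\Sigma_v$ with $|y'|>1$.

* If $D\ge7$ is odd, take $y'=(1+\delta)/2$. Any other element of $y'+N\mathcal O$ either has $|\mathrm{Im}|\ge\sqrt D>|y'|$, or has the same imaginary part and larger $|\mathrm{Re}|$.
* If $D=3$, then $N\ge4$. Take $y'=\delta$, so that $|y'|<N/2$.
* If $D$ is even, then $a+b\delta/2$ is reduced for all integers $a,b$ with $|a|,|b|<N/2$. In case (i) take $1+\delta/2$. In case (ii) with $D\ge8$, take whichever of $\delta/2$ and $1+\delta/2$ is not in $\mathfrak p$. In case (ii) with $D=4$ we have $N\ge5$, and we take $2+i$.

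**Step 4: leading terms.** Let $\alpha$ be $1/N$ or $y'/N$. Every other element of $\alpha+\mathfrak a_v$ has larger absolute value. By Lemmas 4 and 5, there are therefore global forms $d(q^{\nu(\alpha)}\varphi)$ for which $\varphi(0,w)$ has any prescribed $1$-jet at $w_0$.

Put $\nu=\nu(1/N)$ and $\nu'=\nu(y'/N)$. For $\alpha=1/N$, prescribe $\varphi(x)=1$. For $\alpha=y'/N$, let the jets of $\varphi_1,\dots,\varphi_n$ form a basis of the $n$-dimensional space of $1$-jets at $w_0$. Then the forms
$$q^{-\nu'}d(q^{\nu'}\varphi_j)=\nu'\varphi_j\frac{dq}q+d\varphi_j$$
are a basis of the logarithmic cotangent space at $x$, and hence near $x$. This proves (b).

In case (i), $\nu=t_v/N$ is the width divided by $N$. Also $0\in\Sigma_v$. Lemma 5 with $\alpha=0$ then gives functions $F_\phi$ whose restriction to $q=0$ is an arbitrary linear form in $w$. This proves (c). ∎

**Proposition 7.** *Assume (H). Let $Z\subset X'$ be an irreducible closed subvariety of dimension $d>0$ that meets $Y'$. Then $\mathrm{alb}(Z)$ is not a translate of an abelian subvariety.*

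*Proof.* Suppose that it is. By Proposition 6(a), $\mathrm{alb}$ is an immersion on $Y'$, so $\mathrm{alb}(Z)$ has dimension $d$.

First suppose $Z\subset Y'$. Locally, $\mathrm{alb}$ embeds $Z$ as a $d$-dimensional analytic subset of the $d$-dimensional manifold $\mathrm{alb}(Z)$. So $Z\to\mathrm{alb}(Z)$ is a proper local isomorphism, and $Z$ is a complex torus. The map $\mathbb C^d\to Z\subset Y'$ lifts to $\mathbb B$, contradicting Liouville's theorem.

Now suppose $Z$ contains a boundary point $x$. Let $R$ be the image of $H^0(X',\Omega^1)$ in $H^0(Z_{\rm reg},\Omega^1)$. Its elements are pulled back from invariant forms on $\mathrm{alb}(Z)$, so $\dim R\le d$.

The last $n$ forms of Proposition 6(b) span the cotangent space of $Z$ at smooth points of $Z\cap Y'$ near $x$. Hence they span $R$. So there are constants $c_j$ such that the differential of
$$G=q^\nu\Big(\varphi-q^{\nu'-\nu}\sum_jc_j\varphi_j\Big)$$
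vanishes on $Z_{\rm reg}$ near $x$.

Choose a holomorphic disc in $Z$, centred at $x$, whose other points lie in $Z_{\rm reg}\cap Y'$. On this disc $G$ is constant, hence zero. But $q\neq0$ away from the centre, and the bracket is nonzero at the centre. This is a contradiction. ∎

## 5. Proofs of Theorems A and B

We use three known results on an irreducible closed subvariety $Z$ of a complex abelian variety.

* If $Z$ has finite stabilizer, it is of general type. Moreover, the union $Z^{\rm sp}$ of the translates of nonzero abelian subvarieties contained in $Z$ is then a proper closed subset (Ueno [U], Kawamata [K]).
* If $Z$ contains a Zariski dense entire curve, it is a translate of an abelian subvariety (Bloch–Ochiai; see [K]).
* There is a constant $C_Z$ such that each subgroup of finite rank $r$ meets $Z\setminus Z^{\rm sp}$ in at most $C_Z^{r+1}$ points [GGK]. Mordellicity needs only finiteness for finitely generated subgroups, which is Faltings' theorem [F2].

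**Proof of Theorem B.** Take $\Gamma'$ from Proposition 6. The proofs of parts 2–5 use only (H).

*Part 1.* By Proposition 6(a) and (c), the restrictions of $\mathrm{alb}$ to $Y'$ and to each boundary component are immersions. So $\mathrm{alb}$ has finite fibres and is finite. If all widths equal $N$, then $\nu=1$, and $d(q\varphi)$ is a nonzero multiple of $dq$ at $x$. Together with (c), this shows that global forms span $T_x^*X'$.

*Part 2.* Suppose a nonzero abelian subvariety $B$ stabilizes $\mathrm{alb}(Z)$. The generically finite map $Z\to\mathrm{alb}(Z)$ is étale at some $y\in Z\cap Y'$. The component of $Z\cap\mathrm{alb}^{-1}(\mathrm{alb}(y)+B)$ through $y$ then maps onto $\mathrm{alb}(y)+B$. This contradicts Proposition 7.

*Part 3.* We prove such a bound for $Z\cap Y'$, for each irreducible closed $Z\subset X'$, by induction on $\dim Z$. We may assume that $Z$ meets $Y'$ and $\dim Z>0$.

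The fibres of $\mathrm{alb}|_{Y'}$ have bounded cardinality. So [GGK] bounds the number of points that map into $\Lambda\setminus\mathrm{alb}(Z)^{\rm sp}$. By part 2, the preimage of $\mathrm{alb}(Z)^{\rm sp}$ in $Z$ is a proper closed subset, and it does not depend on $\Lambda$. Apply the induction hypothesis to its components.

*Part 4.* Any two models become isomorphic over a larger finitely generated field. So it suffices to treat a finitely generated field $k$ over which $X'\to X_\Gamma$, the boundaries and $\mathrm{alb}$ are defined.

We apply the Chevalley–Weil argument. Spread $X'\to X_\Gamma$ out to a finite étale map of projective schemes over a regular scheme $\mathcal T$ of finite type over $\mathbb Z$, with function field $k$. A point of $X_\Gamma(k)$ extends to the complement of a subset of codimension at least $2$ in $\mathcal T$. By purity, its fibre in $X'$ extends to a finite étale cover of $\mathcal T$ of fixed degree. There are only finitely many such covers [HH]. Hence all points of $X_\Gamma(k)$ lift to $X'(k')$ for a single finite extension $k'/k$.

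The group $\operatorname{Alb}(X')(k')$ is finitely generated, by the Mordell–Weil–Néron theorem. So $Y'(k')$ is finite by part 3, and therefore $Y_\Gamma(k)$ is finite. Finally, $Y^*_\Gamma\setminus Y_\Gamma$ is a finite set.

*Part 5.* A subvariety of $X'$ meeting $Y'$ is generically finite over its Albanese image, which is of general type by part 2. Kodaira dimension is invariant under finite étale covers, so the first assertion follows.

An entire curve in $X_\Gamma$ lifts to $X'$. By Bloch–Ochiai and Proposition 7, the Zariski closure of the lift is a point or lies in the boundary.

Since the boundary consists of abelian varieties, $X_\Gamma$ contains no rational curve. Its canonical divisor $K$ is big, so $K\sim_{\mathbb Q}A+E$ with $A$ ample and $E$ effective. For small rational $\epsilon>0$ the pair $(X_\Gamma,\epsilon E)$ is klt, and the cone theorem shows that $K+\epsilon E$ is nef. Therefore $(1+\epsilon)K\sim_{\mathbb Q}(K+\epsilon E)+\epsilon A$ is ample. ∎

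**Proof of Theorem A.** By (1), $T_{v,t}\in\Gamma_L(N)$ if and only if $t\delta\mathfrak a_v\subset N\bar{\mathfrak a}_v^{-1}$. This says that $t\,\mathbf N\mathfrak a_v\,\delta\in N\mathcal O$. So all widths equal $N$ if $D$ is odd, and $N/2$ if $D$ is even. Theorem B applies with $N$ or $N/2$ respectively.

For the last assertion we use modular curves, as in [MY]. Suppose, for any $D$, that $L$ contains isotropic vectors $v,v'$ with $h(v',v)=1$. They span an orthogonal summand of $L$. Embed $SL_2(\mathbb Q)$ in $SU(V)$, acting trivially on $V_0$, by
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}:\qquad v\mapsto av+c\delta^{-1}v',\qquad v'\mapsto b\delta v+dv'.\tag{9}$$
This group acts on the half-plane $w=0$ by Möbius transformations of $\tau$. The element (9) is congruent to $1$ modulo an ideal $\mathfrak n$ exactly when $a-1$, $d-1$, $b\delta$ and $c/\delta$ lie in $\mathfrak n$.

Now let $D=N=3$ and let $L$ be unimodular. The space $V$ is isotropic, being indefinite of dimension at least $3$. As $\mathcal O$ is principal, $L$ contains a primitive isotropic $v$ and a vector $x$ with $h(x,v)=1$. The trace $\mathcal O\to\mathbb Z$ is surjective, so some $v'\in x+\mathcal Ov$ is isotropic.

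The congruence conditions become $a\equiv d\equiv1\pmod3$, $3\mid b$ and $9\mid c$. Modulo $\pm1$, this group is conjugate to $\Gamma_0(27)$. We obtain a nonconstant map $Y_0(27)\to Y_\Gamma$, which is algebraic by Borel's theorem. The curve $X_0(27)$ has genus one, so it has infinitely many points over a suitable number field. Hence $Y_\Gamma^*$ is not Mordellic. ∎

The value $N=4$ cannot be added to the even case of Theorem A. For $D=4$ and $D=8$, the embedding (9) gives the curves $X_0(16)$ and $X_0(32)$, of genus $0$ and $1$.

## 6. Proof of Corollary C

For $N\ge3$, abelian varieties of Picard type together with a $\mathbb Z/N$-basis of $A[N]$ have a fine moduli scheme $\mathcal M_N$ of finite type over $M$. By complex uniformization, $\mathcal M_{N,\mathbb C}$ is a finite disjoint union of varieties $Y_{\Gamma_L(N)}$, with $L=H_1(A(\mathbb C),\mathbb Z)$ unimodular (see [KR, §§2–3]). By Theorem A, if $(D,N)\ne(3,3)$ then $\mathcal M_N(k')$ is finite for every number field $k'\supset M$.

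*Part 1.* The fields $k(A[N])$ have bounded degree and are unramified outside $S$. By Hermite–Minkowski they all lie in one number field $k'$. Each $A$ therefore gives a point of the finite set $\mathcal M_N(k')$.

*Part 2.* Suppose there is a counterexample $A_r$ for each $r$. Passing to a subsequence, we may identify all the hermitian lattices $H_1(A_r(\mathbb C),\mathbb Z)$ with one lattice $L$. Put $L_\ell=L\otimes\mathbb Z_\ell$. The Tate modules give representations $\rho_r:\operatorname{Gal}(\bar k/k)\to GU(L_\ell)$. The set of full flags of $L_\ell$ is compact. After passing to a subsequence and renumbering, we may assume that each $\rho_r$ preserves one fixed flag $\mathcal F$ modulo $\ell^r$.

Let $\mathcal U_r$ be the set of unipotent elements of $GU(L_\ell)$ that preserve $\mathcal F$ modulo $\ell^r$. These compact sets decrease to a compact unipotent subgroup $\mathcal U\subset SU(V)(\mathbb Q_\ell)$. By Borel–Tits [BT], $\mathcal U$ lies in the unipotent radical of a parabolic $\mathbb Q_\ell$-subgroup. So conjugation by elements of a split torus moves $\mathcal U$ into any given neighbourhood of $1$.

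Hence there is a lattice $L'_\ell=\gamma L_\ell$, with $\gamma\in SU(V)(\mathbb Q_\ell)$, such that $\mathcal U$ lies in the open group
$$K'=\ker\big(GU(L'_\ell)\to\operatorname{Aut}(L'_\ell/\ell^2L'_\ell)\big).$$
By compactness, $\mathcal U_r\subset K'$ for all large $r$.

By semistability, every inertia group at a finite place outside $S$ and prime to $\ell$ acts unipotently. For large $r$ it therefore lies in $\rho_r^{-1}(K')$. So the fixed fields of the groups $\rho_r^{-1}(K')$ have bounded degree and are unramified outside a fixed finite set. They all lie in one number field $k'$.

Over $k'$, the lattice $L'_\ell$ defines an abelian variety $A'_r$ related to $A_r$ by an $\ell$-power isogeny. It is of Picard type because $L'_\ell$ is self-dual, and its $\ell^2$-torsion is $k'$-rational. Since $\mathcal M_{\ell^2}(k')$ is finite, infinitely many of the $A'_r$ are isomorphic over $k'$.

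We have $\ell^sL'_\ell\subset L_\ell\subset\ell^{-s}L'_\ell$ for a fixed $s$, and only finitely many lattices lie in this range. So infinitely many of the Tate modules $T_\ell A_r$ are isomorphic as $\mathcal O[\operatorname{Gal}(\bar k/k')]$-modules. This common module has a stable full flag modulo every power of $\ell$. By compactness it has a stable full flag.

By Faltings' semisimplicity theorem [F1], for such $r$ the representation $T_\ell A_r\otimes\mathbb Q_\ell$ is the direct sum of the graded pieces of this flag. Its commutant thus contains $(M\otimes\mathbb Q_\ell)^{n+1}$, a commutative semisimple algebra of dimension $2\dim A_r$. By [F1] the commutant equals $\operatorname{End}_{k'}(A_r)\otimes\mathbb Q_\ell$. So $A_r$ is CM, a contradiction. ∎

## 7. The groups of Dimitrov and Ramakrishnan

Let $n=2$, and give $\mathcal O^3$ the form $h(x,y)=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. The group $\Gamma_1(\mathfrak D)$ consists of the elements of $U(\mathcal O^3)$ that are upper unipotent modulo $\mathfrak D$. The ideal $\mathfrak D$ of [DR1] is $3\mathcal O$ for $D=3$, and $\delta\mathcal O$ for other odd $D$. For $D=4d$ it is $\delta\mathfrak e$, where $\mathfrak e=\mathfrak p$ if $d$ is odd and $\mathfrak e=2\mathcal O$ if $d$ is even.

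The groups $\Gamma(\mathfrak D^2)$ in part (i) of [DR1, Theorem 0.3] are $\Gamma(9)$ for $D=3$, $\Gamma(8)$ for $D=4$, and $\Gamma(D)$ for certain odd $D\ge7$. They are covered by Theorem A.

For odd $D$, the groups in part (ii) are subgroups of $\Gamma(N)$, so they are covered by Theorem B. Neither the level at $\mathfrak D$ nor the inertness of $N$ is needed. The next proposition covers part (ii) for even $D$.

**Proposition 8.** *Let $D=4d$, and let $N\ge3$ be any odd integer with $(D,N)\neq(4,3)$. Then $\Gamma=\Gamma(N)\cap\Gamma_1(\mathfrak D)$ satisfies (H). Hence parts 2–5 of Theorem B hold for $\Gamma$.*

*Proof.* Take the unimodular lattice $L=\mathfrak p^{-1}\oplus\mathcal O\oplus\mathfrak p$. Write $y\in\mathcal O$ as $r(y)+s(y)\sqrt{-d}$, so that $\operatorname{Tr}(y/\delta)=s(y)$. For $x\in L$ put
$$\kappa(x)=s(x_1\bar x_3)+r(x_2)s(x_2)\pmod2 .$$
The polar form of $\kappa$ is $s(h(x,x'))$ modulo $2$. As $N$ is odd, $\chi=(-1)^\kappa$ is a semicharacter.

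Let $x\in L$ be isotropic and put $y=x_1\bar x_3$. Then $|x_2|^2=-2r(y)$, so $x_2\in\mathfrak p$. If $d\equiv1\pmod4$, this gives $\kappa(x)=r(y)+s(y)$. If $d$ is even, it gives $\kappa(x)=s(y)$. In both cases
$$x_1\bar x_3\in\mathfrak e\ \Longrightarrow\ \chi(x)=1.\tag{10}$$
In particular $\chi$ is trivial on $\mathfrak pI$ for each $I=L\cap Mv$ with $v$ isotropic. So $\ker(\chi|_I)$ is $I$ or $\mathfrak pI$.

It remains to check the widths. At odd primes $L$ agrees with $\mathcal O^3$, and the required divisibility follows from $\Gamma\subset\Gamma(N)$.

At the prime $2$, choose $v\in I\setminus\mathfrak pI$. The width is then $t=t_v$ times a $2$-adic unit. The entries of $T_{v,t}-1$ in positions $(1,3)$, $(3,1)$ and $(1,1)$ give
$$t|v_1|^2\in\tfrac12\mathbb Z,\qquad t|v_3|^2\in2\mathbb Z,\qquad t\,v_1\bar v_3\in\mathfrak e .$$
Since $v_2\in\mathfrak p$ and $v\notin\mathfrak pL$, either $\operatorname{ord}_{\mathfrak p}v_1=-1$ or $\operatorname{ord}_{\mathfrak p}v_3=1$. So one of the first two conditions gives $t\in\mathbb Z_2$.

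If $\chi|_I\ne1$, then $\chi(v)=-1$, and $v_1\bar v_3\notin\mathfrak e$ by (10). The third condition then gives $t\in2\mathbb Z_2$. ∎

**Remark.** Part (i) of [DR1, Theorem 0.3] also lists $\Gamma(\mathfrak D)$ for $D=15$. With the form above, this case has to be removed. For $\mathfrak n=\sqrt{-15}\,\mathcal O$, the embedding (9) maps the classical group $\Gamma_1(15)\subset SL_2(\mathbb Z)$ into $\Gamma(\mathfrak D)$. The modular curve $X_1(15)$ has genus one, so this surface is not Mordellic.
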